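\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A local pilot wave theory with time-like world lines for the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local, Lorentz and gauge covariant guidance law for the Klein-Gordon equation in an arbitrary external electromagnetic field. Its world lines consist of time-like particle and antiparticle segments, and their mean current is exactly de Broglie's. For generic solutions the law is defined at every point and no line is trapped in a bounded region. It takes a rest frame from the second derivatives of the field. First derivatives cannot supply such a frame, and no finite number of derivatives can do so for all solutions. After scattering, the particle and antiparticle lines have the momentum distributions of field theory. For a generic free one-particle state, the line arriving from the past turns finitely often and leaves with a Born-distributed velocity.
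\end{abstract}

\maketitle

\section{Trajectories for spinless particles and antiparticles}

In de Broglie's theory \cite{dB} the guiding wave obeys
\begin{equation}
(D^\mu D_\mu+1)\phi=0,\qquad D_\mu=\partial_\mu+ieA_\mu ,
\end{equation}
where $\hbar=c=m=1$, the signature is $(+,-,-,-)$ and $A$ is smooth. The particle follows the conserved current
\begin{equation}
j_\mu=-2\,{\rm Im}(\bar\phi D_\mu\phi).
\end{equation}
Horton, Dewdney and Neeman \cite{HDN} exhibited a positive-frequency state for which this flow has space-like arcs and closed loops. They removed the backward motion by adapting the particle dynamics of Gitman and Tyutin \cite{GT}, in which a sign $\zeta=\pm$ distinguishes particle from antiparticle. The space-like arcs remained. To avoid these they guided the particle, following \cite{HDNe}, along the time-like eigenvector of
\begin{equation}
T_{\mu\nu}=2\,{\rm Re}(\overline{D_\mu\phi}\,D_\nu\phi)-g_{\mu\nu}\left(\overline{D^\alpha\phi}\,D_\alpha\phi-|\phi|^2\right).
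\end{equation}
Tumulka \cite{Tum} then showed that in four dimensions this prescription can be undefined on open sets. It also comes with no conserved probability current.

Each of the other proposals gives up something. Nikoli\'c and Sutherland \cite{NS} accept space-like motion. The flow of $T^{\mu\nu}n_\nu$ with constant $n$ \cite{Hol} needs a preferred observer and is not conserved in an external field \cite{Str}. The Foldy-Wouthuysen current of \cite{AM} is not a four-vector. The strongest constructions known to us are the causal currents of Gerlach, Gromes, Petzold and Rosenthal \cite{GGP}, developed by Castrigiano, De Rosa and Moretti \cite{CDM}. These are covariant, conserved and future-directed, but they are non-local in $\phi$ and apply only to free positive-frequency solutions.

We give a law which is at once local, covariant, time-like and flux conserving, in any external field. Here {\em local} means that only finitely many derivatives of $\phi$ at the particle's position enter. The world lines turn in time at isolated vertices, as in the picture of Stueckelberg and Feynman \cite{SF}. Some such feature is forced: if causal lines are to have net current $j$, some of them must be past-directed wherever $j$ is not future-causal.

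\subsection{Splitting the current}

For a future-directed unit time-like vector $n$ put
\begin{equation}
J_\pm^\mu=\tfrac12\left(T^{\mu\nu}n_\nu\pm j^\mu\right). \label{split}
\end{equation}
In an orthonormal frame with $e_0=n$, let $\alpha_\pm=(D_0\mp i)\phi$ and $\beta_k=D_k\phi$. The $\alpha_\pm$ are essentially the Feshbach-Villars components \cite{FV}. Direct expansion gives
\begin{equation}
2J_{\pm,0}=|\alpha_\pm|^2+|\beta|^2,\qquad 2J_{\pm,k}=2\,{\rm Re}(\bar\alpha_\pm\beta_k). \label{comp}
\end{equation}
Hence $J_+$ and $J_-$ are both future-causal, and $J_\pm=0$ only if $D_\mu\phi=\pm in_\mu\phi$. Their difference is de Broglie's current and their sum is the energy flow seen by $n$. It remains to obtain $n$ from the field.

\subsection{Why first derivatives are not enough}

Take $A=0$ and suppose that the real and imaginary parts of $\partial_\mu\phi$ span a space-like plane. The boosts of the orthogonal plane fix $\phi$ and $\partial_\mu\phi$, but fix no time-like direction. So {\em no} covariant function of $\phi$ and $\partial_\mu\phi$ gives a time-like direction at such a point. The condition is open, both in the point and in the solution, and it occurs for positive frequencies \cite{Tum}. The defect found by Tumulka is therefore shared by every first-order law.

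\section{A rest frame from second derivatives}

Let $H_{\mu\nu}=D_{(\mu}D_{\nu)}\phi$, and call $y=(\phi,D_\mu\phi,H_{\mu\nu})$ the {\em jet} of $\phi$. The wave equation says $H^\mu{}_\mu=-\phi$, so the jets form a space $V$ of real dimension $8+20=28$. Using components in a frame with $e_0=n$, define
\begin{equation}
\|y\|_n^2=|\phi|^2+\sum_\mu|D_\mu\phi|^2+\sum_{\mu,\nu}|H_{\mu\nu}|^2 . \label{norm}
\end{equation}
The first two terms equal $T_{\mu\nu}n^\mu n^\nu$, and making them stationary in $n$ gives the eigenvalue equation of \cite{HDN}. We minimise the whole sum, which is a super-energy density in the sense of \cite{Sen}. The convexity argument below is that of Kempf and Ness \cite{KN}, applied to Lorentzian tensors in \cite{HOW}.

Let $\nu\perp n$ be a unit vector, and use the null frame $(n+\nu)/\sqrt2$, $(n-\nu)/\sqrt2$, $e_2$, $e_3$. The weight of a component is the number of its indices of the first kind minus the number of the second kind. Let $y_w$ be the part of $y$ of weight $w$. For $n_r=n\cosh r+\nu\sinh r$,
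\begin{equation}
\|y\|_{n_r}^2=\sum_{w=-2}^2e^{2wr}\|y_w\|_n^2 . \label{weights}
\end{equation}
Put $\delta_n(y)=\min_\nu\|y_1+y_2\|_n$. This is a Lipschitz function of $y$ with constant one. It vanishes exactly when there is a null vector $\ell\ne0$ with
\begin{equation}
\ell^\mu D_\mu\phi=0,\qquad H_{\mu\nu}\ell^\mu\xi^\nu=0\quad\text{for all }\xi\perp\ell . \label{sing}
\end{equation}
We call such jets {\em singular}, and all others {\em regular}.

Let $y$ be regular. By (\ref{weights}), $\|y\|_{n_r}\ge e^r\delta_n(y)$ for $r\ge0$, so a minimum over the unit hyperboloid exists. The second derivative of (\ref{weights}) at $r=0$ is at least $4\delta_n(y)^2>0$, for every $n$ and $\nu$. The function is therefore strictly convex along geodesics, and its minimum is unique and non-degenerate. We denote the minimiser by $u(y)$. It is real-analytic in $y$ by the implicit function theorem. By uniqueness it is Lorentz covariant and unchanged when $y$ is multiplied by a non-zero complex number.

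{\em From now on $J_\pm$ means (\ref{split}) with $n=u(y)$.} These currents are local, covariant and gauge invariant. If $r$ is the rapidity of $u$ relative to any $n$, then $e^r\le\|y\|_n/\delta_n(y)$. Also $J_\pm\cdot u\le\|y\|_u^2\le\|y\|_n^2$. Hence
\begin{equation}
0\le J_\pm\cdot n\le\|y\|_n^3/\delta_n(y). \label{bound}
\end{equation}

We shall need three families of free jets.

(i) The jet of $c_1e^{-it}+c_2e^{it}$ at $t=0$ is regular unless $c_1=c_2=0$, because (\ref{sing}) requires $c_1-c_2=c_1+c_2=0$. Rotational symmetry gives $u=e_0$, and then $J_+=2|c_1|^2e_0$ and $J_-=2|c_2|^2e_0$.

(ii) The jet of $e^{-it}(c+{\bf k}\cdot{\bf x})$ at the origin is regular unless $c=0$ and ${\bf k}=0$. Indeed, for $\ell=(1,\nu)$, equation (\ref{sing}) says that $\nu\cdot{\bf k}=ic$, that $c+2i\nu\cdot{\bf k}=0$, and that ${\bf k}$ has no component transverse to $\nu$.

(iii) Let $Y(p)$ be the jet of $e^{-ip\cdot x}$ at the origin, where $p^2=1$. If $p^0\ge2$, then
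\begin{equation}
|c_1|+|c_2|\le C(p^0)^2\,\delta_{e_0}\big(c_1Y(p)+c_2Y(e_0)\big). \label{two}
\end{equation}
To see this, take the minimising $\ell=(1,\nu)$, write $\delta$ for the minimum and put $b=c_1\ell\cdot p$. Up to constant factors, the components of positive weight are $b+c_2$ and $b\,p\cdot\xi+c_2\,e_0\cdot\xi$, with $\xi=\ell,e_2,e_3$. Thus $|b|\,|(p-e_0)\cdot\xi|\le C\delta$ for these three vectors. Since $(p-e_0)^2\le-2$ and all components of $p-e_0$ are $O(p^0)$, one of the three products is at least $1/(Cp^0)$ in modulus. So $|b|+|c_2|\le Cp^0\delta$, and (\ref{two}) follows from $\ell\cdot p\ge1/(2p^0)$.

\subsection{Generic solutions}

We call a solution {\em regular} if
\begin{itemize}
\item[(R1)] its jet is regular at every point;
\item[(R2)] $J_+$ and $J_-$ vanish nowhere;
\item[(R3)] $J_+$ and $J_-$ are time-like outside a set of zero four-volume.
\end{itemize}
Let $X$ be the Fr\'echet space of all smooth solutions. When $A$ has compact support, let $X_S$ be the space of solutions with Schwartz Cauchy data. Let $X_+\subset X_S$ consist of those which have positive frequency before the field acts. A property is {\em generic} if it holds on a countable intersection of dense open sets.

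\begin{theorem}
Regularity is generic in each of $X$, $X_S$ and $X_+$.
\end{theorem}

{\em Proof.} We first show that in each space the jets at any point $x$ fill $V$. For $X$ and $X_S$, choose Cauchy data on a hyperplane through $x$. For $X_+$, let $\lambda$ be a linear combination of derivatives at $x$, of any order, which annihilates $X_+$. By Green's identity, $\lambda(\phi)$ is the Klein-Gordon product of $\phi$ with a distributional solution $\chi$ of spatially compact support. At early times $\chi$ has only negative frequencies, so the Fourier transforms of its data obey $\hat\chi_1=i\sqrt{1+{\bf p}^2}\,\hat\chi_0$. Both transforms are entire, and the square root is not meromorphic, so both vanish. Hence $\lambda$ annihilates every smooth solution. It follows that any finite set of derivatives of a smooth solution at $x$ is matched by an element of $X_+$.

For each null direction, (\ref{sing}) consists of eight independent real linear conditions. The singular jets are therefore the image of a manifold of dimension $20+2=22$. The jets with $D_\mu\phi=\pm in_\mu\phi$ for some $n$ are parametrised by $(H,n)$, which gives dimension $23$. Both sets have codimension greater than four. In particular, the regular jets form a connected open set. On it the analytic functions $J_\pm\cdot J_\pm$ are not identically zero, by (i), so their zeros form a relatively closed set $Z$ of measure zero.

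Fix a solution $\phi$ and a closed ball $B$ in space-time. By compactness there is a finite-dimensional space $E$ of solutions, in the given class, whose jets fill $V$ at every point near $B$. The map $(x,\psi)\mapsto y_{\phi+\psi}(x)$ is then a submersion. Its fibre product with either manifold above has dimension at most $\dim E-1$, and so projects to a null set in $E$. The preimage of $Z$ is also null. By Fubini's theorem, $\phi+\psi$ satisfies (R1)--(R3) on $B$ for almost every $\psi\in E$.

Now consider the solutions which satisfy (R1) and (R2) on $B$ and for which $\{x\in B:y(x)\in Z\}$ has volume less than $1/k$. We have shown that they are dense. They form an open set, because this volume is upper semicontinuous. Intersecting over $k$ and over a sequence of balls completes the proof. $\square$

The restriction to generic solutions cannot be removed by using more derivatives. The free solution $\exp(\sqrt2\,x^2+ix^3)$ is invariant under boosts along $x^1$. By the first part of the proof, its derivatives at a point are matched, to any prescribed order, by an element of $X_+$. Thus no covariant law of finite order gives a time-like direction at all points of all positive-frequency solutions.

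\subsubsection{A specific example: two modes in a box}

The state with closed loops in \cite{HDN} is, up to normalisation,
\begin{equation}
\phi=c_1\sin x+c_2\sin2x,\qquad c_1=e^{-i\sqrt2t},\quad c_2=e^{-i\sqrt5t},
\end{equation}
with $x=x^1$. Regarded as a solution on all of space-time, it is regular, as we now check.

Suppose that (\ref{sing}) holds with $\ell=(1,w,\ldots)$, and put $\partial_\ell=\partial_t+w\partial_x$. Then $\partial_\ell\phi=c_1f_1+c_2f_2=0$, where
\[
f_1=w\cos x-i\sqrt2\sin x,\qquad f_2=2w\cos2x-i\sqrt5\sin2x .
\]
For $|w|=1$ this is impossible, since $|f_1|\le\sqrt2<2\le|f_2|$. For $|w|<1$ the space $\ell^\perp$ projects onto the $(t,x)$ plane, so also $\partial_t\partial_\ell\phi=\partial_x\partial_\ell\phi=0$. The first of these forces $f_1=f_2=0$, that is $\sin x=w=0$. The second then reads $\sqrt2c_1\cos x+2\sqrt5c_2=0$, which is false. This proves (R1), and shows that $\partial_\mu\phi$ never vanishes.

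At a zero of $J_\pm$ we would have $\partial_\mu\phi=\pm iu_\mu\phi$ with $\phi\ne0$. Then $\partial_t|\phi|=0$, so either $\cos x=0$ or $c_2/c_1=\pm1$. In the first case, $\partial^\mu\phi\,\partial_\mu\phi=-\phi^2$ requires $|\partial_x\phi|=1$, whereas $|\partial_x\phi|=2$. In the second case $\partial_x\phi/\phi$ is both real and imaginary, so $\partial_x\phi=0$ and $\partial_t\phi=\pm i\phi$. With $\kappa=(c_2/c_1)\cos x$, these become $4\kappa^2+\kappa-2=0$ and $\sqrt2+2\sqrt5\kappa=\pm(1+2\kappa)$, which have no common root. This proves (R2).

By reflection symmetry, $J_\pm$ are parallel to $e_0$ on the walls $x=0,\pi$. They are therefore time-like there, and (R3) follows by analyticity.

\section{Conservation of flux for lines that turn in time}

Let $\phi$ be regular. Since $j$ is conserved, the two currents have the same divergence:
\begin{equation}
\sigma=\partial_\mu J_\pm^\mu=\tfrac12\left(T^{\mu\nu}\partial_\mu u_\nu+e\,u^\nu F_{\nu\mu}j^\mu\right),
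\end{equation}
where $F$ is the field strength. We interpret $\sigma$ as the net rate of pair creation. The state of a line is $z=(x,\zeta)$, and the guidance law is
\begin{equation}
\frac{dx^\mu}{ds}=\zeta J_\zeta^\mu(x),\qquad \zeta\to-\zeta\ \text{ at the rate }\ q(x,\zeta)=\max(-\zeta\sigma(x),0). \label{law}
\end{equation}
A segment with $\zeta=-$ runs backwards in time and represents an antiparticle. A change of sign is a {\em vertex}. To continue a line towards decreasing $s$, one follows $-\zeta J_\zeta$ and changes sign at the rate $\check q(x,\zeta)=q(x,-\zeta)$. Lines are continued maximally and identified under shifts of $s$. We write ${\sf E}_z$ for the expectation over the line through $z$, its two halves being independent.

The rates are of Bell's minimal type \cite{Bell}, and processes of this piecewise deterministic kind have been used for the Dirac electron \cite{CW}. Measures on world lines associated with indefinite currents were studied in \cite{Tth}.

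A {\em lens} is a bounded region $\Omega=\{f_-({\bf x})<t<f_+({\bf x})\}$, with $f_\pm$ smooth and $|\nabla f_\pm|<1$. As $s$ increases, particle segments enter through the lower cap and leave through the upper one. Antiparticle segments do the opposite. We define a finite measure $Q_\Omega$ by choosing an entrance point $z$ with the flux measure $|J_\zeta\cdot d\Sigma|$ and drawing the line through $z$. The arc from $z$ to the next exit is the {\em marked passage}.

\begin{theorem}
Let $\phi$ be regular and let $\Omega$ be a lens. From every starting point, and in both directions, the line almost surely leaves $\Omega$ after finitely many vertices. For every measurable function $G\ge0$ of a line $\gamma$ with a chosen point,
\begin{equation}
\int Q_\Omega(d\gamma)\int_{\rm passage}ds\;G(\gamma,z(s))=\sum_\zeta\int_\Omega d^4x\;{\sf E}_{(x,\zeta)}\,G(\gamma,(x,\zeta)). \label{equi}
\end{equation}
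\end{theorem}

{\em Proof.} By (R2), $|dt/ds|$ is bounded below on $\overline\Omega$. A line without vertices therefore leaves within a fixed parameter time $s_*$. The rates are bounded by a constant $C$, so from any state the line leaves within $s_*$ with probability at least $e^{-Cs_*}$. The Markov property gives the first assertion.

The field $\zeta J_\zeta$ has divergence $\zeta\sigma=\check q-q$. Write $dz$ for four-volume on either sheet. By Liouville's formula, if the flow carries $z$ to $z'$, then
\begin{equation}
e^{-\int q\,ds}\,dz=e^{-\int\check q\,ds}\,dz' . \label{liou}
\end{equation}
Consider a passage up to its chosen point, with $k$ vertices and segment durations $s_0,\ldots,s_k$. On the left of (\ref{equi}) it has weight
\[
|J_\zeta\cdot d\Sigma|\;ds_0\cdots ds_k\;e^{-\int q\,ds}\prod_{\rm vertices}q ,
\]
where $q$ is evaluated just before each vertex. At the entrance, $|J_\zeta\cdot d\Sigma|\,ds_0$ is the four-volume element. Apply (\ref{liou}) to each segment in turn, and note that $q$ just before a vertex equals $\check q$ just after it. The weight becomes
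\[
dz\;ds_1\cdots ds_k\;e^{-\int\check q\,ds}\prod_{\rm vertices}\check q ,
\]
where $z$ is now the chosen point. This is $dz$ times the probability that the backward line from $z$ leaves $\Omega$ by the given history. By the first assertion, these histories have total probability one. The remaining parts of the line have the same conditional law on both sides, by the Markov property. $\square$

Equation (\ref{equi}) is the equivariance of the theory. Its right side depends on $\Omega$ only through the domain of integration, so all lenses describe one covariant ensemble. It has the following consequences.

\begin{itemize}
\item Taking $G=\omega_\mu(x)\,\zeta J_\zeta^\mu$ gives
\begin{equation}
\int Q_\Omega(d\gamma)\int_{\rm passage}\omega_\mu\,dx^\mu=\int_\Omega\omega_\mu j^\mu\,d^4x
\end{equation}
for every continuous one-form $\omega$. The mean current is de Broglie's. Restricting to one value of $\zeta$ shows that particles and antiparticles separately have the currents $J_+$ and $J_-$.
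\item Creation vertices have density $\max(\sigma,0)$ and annihilation vertices have density $\max(-\sigma,0)$.
\item By (R3), the tangent of almost every line is time-like for almost every $s$. Any two points of one segment are therefore time-like separated.
\item The measure obtained by drawing lines through the {\em exit} points, with their flux measure, satisfies (\ref{equi}) by the same proof. Dividing $G$ by the duration of the passage shows that it equals $Q_\Omega$.
\end{itemize}

In particular, the closed orbits of \cite{HDN} have no counterpart here, although the mean current is the one which produced them.

\section{Particles and antiparticles after scattering}

Let $A$ have compact support and let $\phi\in X_S$. After the field has acted,
\begin{equation}
\phi=\frac1{\sqrt{2(2\pi)^3}}\int\left(a(p)e^{-ip\cdot x}+b(p)e^{ip\cdot x}\right)d\mu(p),\qquad d\mu=\frac{d^3p}{p^0},
\end{equation}
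with Schwartz amplitudes on the mass shell. In field theory, $|a|^2d\mu$ and $|b|^2d\mu$ are the mean numbers of outgoing particles and antiparticles due to the incoming wave, over and above spontaneous pair production.

Inside the light cone write $x=\pm\tau v$, with $\tau>0$ and $v$ a future unit vector. We use the stationary phase expansion for Schwartz amplitudes (\cite{Hor}, Section 7.2). For every $N$, the part of $\phi$ containing $a$ equals
\begin{equation}
\frac{e^{\mp i(\tau+3\pi/4)}}{\sqrt2\,\tau^{3/2}}\sum_{k<N}(\pm\tau)^{-k}L_ka(v)+O(|x|^{-N}), \label{asy}
\end{equation}
uniformly as the Euclidean norm $|x|$ tends to infinity. Here $L_0=1$, the $L_k$ are Lorentz invariant differential operators on the mass shell, and the sum is read as zero outside the cone. The expansion may be differentiated term by term. The part containing $b$ follows by complex conjugation.

We use the lenses
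\begin{equation}
\Omega_R=\left\{|t|<2R-\sqrt{R^2+|{\bf x}|^2}\right\},
\end{equation}
and write $Q_R$ for their measures.

\begin{theorem}
Let $\phi\in X_S$ be regular, and let $K$ be a compact set of four-velocities on which $(a,b)\ne(0,0)$. The weights of the particle and antiparticle lines which meet the upper cap of $\Omega_R$ with $v\in K$ are, respectively,
\begin{equation}
\int_K|a|^2d\mu+O(R^{-1})\qquad\text{and}\qquad\int_K|b|^2d\mu+O(R^{-1}).
\end{equation}
\end{theorem}

{\em Proof.} By (\ref{asy}), $\tau^{3/2}y$ lies within $O(1/\tau)$ of a jet of family (i) in the rest frame of $v$, with $2|c_1|^2=|a(v)|^2$ and $2|c_2|^2=|b(v)|^2$. These jets lie in a compact set of regular jets. Since $J_\pm$ are smooth there and homogeneous of degree two,
\begin{equation}
J_+=\tau^{-3}|a(v)|^2v+O(\tau^{-4}),\qquad J_-=\tau^{-3}|b(v)|^2v+O(\tau^{-4}). \label{Jasy}
\end{equation}
The field $\tau^{-3}v$ is divergence-free, and its flux through a pencil of rays is $d\mu(v)$. By Theorem 2, the required weights are the fluxes of $J_\pm$. $\square$

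The excluded velocities carry none of the quantum weight. Note that $|a|^2$ and $|b|^2$ are recovered separately, whereas $j$ gives only their difference. This depends on the frame being local, since $u$ approaches a different velocity on each ray.

\section{The Born rule for a single world line}

Theorem 3 leaves room for additional lines near the zeros of the amplitude, near the light cone or at space-like infinity. We now show that these generically carry no flux in the case considered in \cite{HDN}, namely $A=0$ and $b=0$. Call a line a {\em scattering line} if it has finitely many vertices and both its ends are particle segments, extending to infinite time with limiting time-like four-velocities.

\begin{theorem}
Let $A=0$. A generic $\phi\in X_+$, normalised so that $\int|a|^2d\mu=1$, has the following property. Along a sequence $R_k\to\infty$, the measures $Q_{R_k}$ converge in total variation to a probability measure ${\sf P}$ on scattering lines. Under ${\sf P}$, the incoming and the outgoing four-velocity each have the distribution $|a|^2d\mu$. The measure ${\sf P}$ depends neither on the sequence nor on the Lorentz frame used to define the lenses.
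\end{theorem}

The proof has two parts. Both concern the antiparticle flux
\begin{equation}
\Phi_R=\int_{\partial\Omega_R}|J_-\cdot d\Sigma| .
\end{equation}

\subsection{The antiparticle flux is generically small}

Let $O_k$ be the set of $\phi\in X_+$ such that, for some $R>k$, the jets on $\partial\Omega_R$ are regular and $\Phi_R<1/k$. This set is open. We show that it is dense.

Amplitudes $a=a_c+\epsilon e^{-p^0}$, with $a_c$ smooth and of compact support and $\epsilon\ne0$, are dense. By Sard's theorem we may take $\epsilon$ to be a regular value of $-a_ce^{p^0}$. Then $da\ne0$ wherever $a=0$. Fix such an amplitude, with solution $\phi$, and choose $\Lambda\ge2$ so that $a_c=0$ for $p^0\ge\Lambda$.

Let $\psi_R$ have amplitude proportional to $R^6h(R^2{\bf p})$, where $h\ge0$ is a fixed bump function, normalised so that $\psi_R(0)=1$. On $\partial\Omega_R$ its jet is $e^{-it}Y(e_0)+O(1/R)$. Each Schwartz seminorm of its amplitude grows at most like a power of $R$. Given a neighbourhood of $\phi$, we can therefore fix $M\ge4$ so that
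\begin{equation}
\phi_R=\phi+R^{-M}\psi_R
\end{equation}
lies in it for all large $R$. Let $y$ be the jet of $\phi_R$ at a point of $\partial\Omega_R$. Norms and $\delta$ refer to $e_0$, and $C$ denotes constants independent of $R$ and of the point. Inside the cone, $\tau v^0=|t|$ is comparable to $R$. We claim that
\begin{equation}
\|y\|\le(\log R)^C\,\delta(y) \label{cond}
\end{equation}
for all large $R$. There are three regions.

{\em First, let $v^0\le\Lambda$.} Put $\eta=|a(v)|+1/R$. Apart from the prefactor in (\ref{asy}), $y$ equals a jet of family (ii) in the rest frame of $v$, with error $O(\eta/R)$. Its parameters are $c=a\pm L_1a/\tau$ and ${\bf k}=\pm\nabla a/\tau$. Since $a$ and $da$ have no common zero, $|c|+|{\bf k}|\ge\eta/C$. The jets of family (ii) with $|c|+|{\bf k}|=1$ form a compact set of regular jets, so $\|y\|\le C\delta(y)$.

{\em Next, let $\Lambda<v^0\le(M+1)\log R$.} Here $a=\epsilon e^{-v^0}$, so each of its derivatives is bounded by $|a|$ times a power of $v^0$. Taking $N=M+1$ in (\ref{asy}) gives
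\begin{equation}
y=c_1Y(v)+c_2Y(e_0)+O\!\left(\frac{(v^0)^C|c_1|+|c_2|}{R}\right), \label{mid}
\end{equation}
with $|c_1|=|a(v)|/(\sqrt2\,\tau^{3/2})$ and $|c_2|=R^{-M}$. The claim follows from (\ref{two}) and the Lipschitz property of $\delta$.

{\em Finally, let $v^0>(M+1)\log R$, or let the point not lie inside the cone.} The jet of $\phi$ is now $O(R^{-M-1})$. Hence $y=R^{-M}\left(e^{-it}Y(e_0)+O(1/R)\right)$, and again $\|y\|\le C\delta(y)$. This proves (\ref{cond}).

Where $\|y\|\le R^{-7/4}$, equations (\ref{bound}) and (\ref{cond}) give $J_-^0\le(\log R)^CR^{-7/2}$. Any other point belongs to one of the first two regions, and there $y=c_1Y(v)+O(R^{-5/2})$ with $|c_1|\le CR^{-3/2}$. Passing to the rest frame of $v$ changes norms by at most a power of $\log R$, so the relative error remains small. The function $J_-$ is smooth near $Y(e_0)$ and vanishes there. Hence $J_-^0\le(\log R)^CR^{-4}$ at these points.

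The caps have coordinate volume $O(R^3)$, so $\Phi_R\le(\log R)^CR^{-1/2}$ for $\phi_R$. Thus $O_k$ is dense. Together with Theorem 1, this shows that a generic $\phi\in X_+$ is regular and has $\Phi_{R_k}\to0$ along some sequence $R_k\to\infty$.

\subsection{Escape of the lines}

Take such a $\phi$. The total weight of $Q_R$ is $\Phi_R$ plus the flux of $j$ through the lower cap. By Gauss' theorem the latter tends to the total charge, which is one. So the weight of $Q_{R_k}$ tends to one.

Let $K$ be a compact set on which $a\ne0$, and work in the future cone over a slightly larger such set. The oscillating factor in (\ref{asy}) is now a common phase, which does not affect $J_\pm$. The error terms in (\ref{Jasy}) therefore have first derivatives $O(\tau^{-5})$. In particular $\sigma=\partial_\mu J_-^\mu=O(\tau^{-5})$. Along a particle segment $d\tau/ds\ge\tau^{-3}/C$, so
\begin{equation}
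\frac{dv}{d\tau}=O(\tau^{-2}),\qquad q\,\frac{ds}{d\tau}=O(\tau^{-2}).
\end{equation}
Consider a particle leaving $\Omega_R$ with $v\in K$. With probability $1-O(1/R)$ it has no further vertex. Its direction $v$ then converges, moving by only $O(1/R)$, and by (\ref{Jasy}) its four-velocity has the same limit. The same holds for the backward continuation of a particle entering through the lower cap.

Let $\Gamma_R$ be the set of scattering lines which meet $\Omega_R$ and have all their vertices in it. We may choose $K$ with $\int_K|a|^2d\mu$ as close to one as we please. By Theorem 3 and its time reverse, almost all the weight of $Q_{R_k}$ then enters and leaves as particles with $v\in K$. It follows that $Q_{R_k}$ gives the complement of $\Gamma_{R_k}$ a weight tending to zero.

A causal segment with both ends in a lens stays inside it. Hence a line in $\Gamma_R$ makes exactly one passage through any lens $\Omega\supset\Omega_R$. Let $S(\gamma)$ be the parameter time it spends in $\Omega_R$, and let $f$ be any non-negative measurable function of the line. In (\ref{equi}) take
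\[
G=f(\gamma)\,1_{\Gamma_R}(\gamma)\,1_{\Omega_R}(x)/S(\gamma).
\]
The left side is $\int_{\Gamma_R}f\,dQ_\Omega$, and the right side does not depend on $\Omega$. The restrictions of $Q_R$ to $\Gamma_R$ therefore increase to a measure ${\sf P}$, and any other exhausting family of lenses gives the same measure. By the previous paragraph, ${\sf P}$ has weight one and $Q_{R_k}\to{\sf P}$ in total variation.

Finally, the entrance and exit directions have limiting distribution $|a|^2d\mu$. Outside a set of arbitrarily small weight, they differ from the asymptotic four-velocities by $O(1/R_k)$. This proves Theorem 4. $\square$

\section{Conclusion}

The two flows compared in \cite{HDN} need not be rivals. Once a rest frame is supplied by the second derivatives of the field, de Broglie's current is the difference, and the energy flow is the sum, of a particle current and an antiparticle current. The law (\ref{law}) turns these into world lines with time-like segments. It is local and covariant, and it conserves flux in any external field. The frame uses the lowest possible order of derivatives, and some exceptional solutions must be excluded at every finite order.

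The theory has limits. Its vertices are random, and the law is Markovian along the line rather than in time. It is not unique, since the last term of (\ref{norm}) may be given any positive weight. It describes a prescribed one-particle wave, without entanglement or spontaneous pair production. We have proved the statement about a single complete line only for free positive-frequency states, and it does not rule out further lines which return again and again to a bounded region while carrying no flux to infinity. In an external field we have proved exact equivariance and the asymptotic distributions of Theorem 3.

\end{document}
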